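\documentclass[12pt,reqno]{amsart}

\title[Non-locally-free locus via quadratic forms]
{Non-locally-free locus of O'Grady's ten dimensional example via quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem{remark}[subsubsection]{Remark}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\pr}{pr}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
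\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\step}{\par\medskip\noindent
  \refstepcounter{subsubsection}(\thesubsubsection)\ }

\begin{document}

\begin{abstract}
We give a short, computer-free proof of Nagai's classification of the fibers of
the Donaldson--Uhlenbeck morphism on O'Grady's ten dimensional moduli space. One
$4\times4$ determinant embeds each fiber in a projective space of quadratic
forms.
\end{abstract}

\maketitle

\section*{Introduction}

O'Grady \cite{OG} obtained his ten dimensional irreducible symplectic manifold
by resolving a singular moduli space of sheaves on a K3 surface. The sheaves
that are not locally free form a divisor in this moduli space. That divisor
enters O'Grady's bound on the second Betti number, Rapagnetta's computation of
the Beauville form \cite{R}, and Perego's theorem on $2$-factoriality \cite{P}.
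Its structure over the Donaldson--Uhlenbeck compactification was determined by
Nagai \cite{N1}. The purpose of this article is to prove Nagai's theorem in an
elementary way.

Let $M$ be the moduli space of semistable sheaves with
$(\mathrm{rk},c_1,c_2)=(2,0,4)$ on a complex projective K3 surface $S$ of Picard
number one. The Donaldson--Uhlenbeck morphism
\[
\varphi:M\to M^{DU}
\]
maps the non-locally-free locus $B$ to $\Sym^4(S)$. O'Grady showed that the
general fiber is $\PP^1$. Nagai's theorem (Theorem \ref{main}) identifies every
reduced fiber $B_\gamma$, together with its strictly semistable locus.

The proof in \cite{N1}, the only one we know of, presents $B_\gamma$ as a GIT
quotient of a space of vectors and commuting nilpotent matrices. It lists
generators of the ring of semi-invariants by the symbolic method, and uses
computer algebra to discard redundant generators and to find the relations. A
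further case analysis locates the strictly semistable sheaves. The same method is
applied to the six dimensional example in \cite{N2}.

We compute no ring of semi-invariants. To a sheaf $E\subset\OO_Se_1\oplus\OO_Se_2$
with quotient $Q$ of length four, we attach the quadratic form
\[
f\longmapsto e_1\wedge e_2\wedge fe_1\wedge fe_2\in\textstyle\bigwedge^4Q
\]
on the functions near the support of $Q$. We show that it defines an injective
morphism from $B_\gamma$ to a projective space (\S2). The main point is that each
stable sheaf in $B$ comes from a scheme of length four embedded both in $S$ and
in $\PP^1$. Expanding the determinant then displays the image, with the strictly
semistable sheaves appearing as the reducible forms (\S3). The image is normal in
every case, so it is isomorphic to $B_\gamma$. Besides standard general theory,
we use only the three facts recalled in \S1, which are already needed to state
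the theorem. No result of \cite{N1} is used.

\section{The non-locally-free locus}

Let $H$ be the ample generator of $\Pic(S)$. Stability means Gieseker stability
with respect to $H$, and $[E]\in M$ denotes the S-equivalence class of $E$. For a
sheaf $Q$ of finite length, the \emph{cycle} of $Q$ is
$\sum_p\length(Q_p)\cdot p$. We recall the following facts.
\begin{enumerate}[(a)]
\item A strictly semistable sheaf $E$ with $[E]\in M$ is an extension
$0\to I_Z\to E\to I_W\to0$ with $Z,W\in\Hilb^2(S)$ (\cite{OG}, Lemma 1.1.5).
\item If $[E]\in M$ is stable and not locally free, then
$E^{**}\cong\OO_S^{\oplus2}$ (\cite{OG}, Proposition 3.1.1).
\item If $[E]\in B$ with $E$ polystable, then
$\varphi([E])\in\Sym^4(S)$ is the cycle of $E^{**}/E$
(\cite{OG}, \S3.1; \cite{HL}, Theorem 8.2.11).
\end{enumerate}
Thus $B$ contains the strictly semistable locus $\Sigma=\{[I_Z\oplus I_W]\}$,
and $\Sigma$ contains $\Sigma^1=\{[I_Z^{\oplus2}]\}$. For $\gamma\in\Sym^4(S)$ put
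$B_\gamma=\varphi_{|B}^{-1}(\gamma)$. As in \cite{N1}, \emph{this fiber and its
intersections with $\Sigma$ and $\Sigma^1$ carry the reduced structure}. The
\emph{type} of $\gamma$ is the partition of $4$ given by its multiplicities. We
write $\Hilb^2_p\cong\PP^1$ for the set of $Z\in\Hilb^2(S)$ supported at $p$.

\begin{theorem}[Nagai]\label{main}
According to the type of $\gamma$, the fiber $B_\gamma$ is as follows.
\begin{enumerate}[\rm(i)]
\item Type $[1^4]$. We have $B_\gamma\cong\PP^1$, and $\Sigma$ meets it in three
points.

\item Type $[1^2,2]$, $\gamma=p_1+p_2+2q$. We have $B_\gamma\cong\PP^2$ and
$B_\gamma\cap\Sigma=l\amalg\{P\}$, where
\[
l=\{[I_{p_1+p_2}\oplus I_Z]\mid Z\in\Hilb^2_q\}
\]
is a line and $P=[I_{p_1+q}\oplus I_{p_2+q}]$.

\item Type $[2^2]$, $\gamma=2p_1+2p_2$. The fiber is a quadric cone in $\PP^4$
with vertex $P=[I_{p_1+p_2}^{\oplus2}]$, and $B_\gamma\cap\Sigma=T\amalg\{P\}$,
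where
\[
T=\{[I_{Z_1}\oplus I_{Z_2}]\mid Z_i\in\Hilb^2_{p_i}\}\cong\PP^1\times\PP^1
\]
is a smooth hyperplane section.

\item Type $[1,3]$, $\gamma=p+3q$. The fiber is the quadric
$\xi_4^2=\xi_3\xi_5$ in $\PP^4[\xi_1:\dots:\xi_5]$, that is, the image of
$\PP_{\PP^1}(\OO^{\oplus2}\oplus\OO(2))$. Its line of vertices is
\[
B_\gamma\cap\Sigma=\{[I_{p+q}\oplus I_Z]\mid Z\in\Hilb^2_q\}.
\]

\item Type $[4]$, $\gamma=4p$. Let
\[
\mu:\FF=\PP_{\PP^1}(\OO^{\oplus3}\oplus\OO(1)\oplus\OO(4))
\to\overline\FF\subset\PP^9
\]
be the natural birational morphism onto the singular scroll. The fiber is an
irreducible divisor of $\overline\FF$. Its strict transform
$B'_\gamma\subset\FF$ is a Zariski locally trivial family over $\PP^1$ of
quadrics in $\PP^4$ of the kind in {\rm(iv)}. The vertex plane
$\Pi=\mu(\PP_{\PP^1}(\OO^{\oplus3}))$ is
\[
B_\gamma\cap\Sigma=\{[I_{Z_1}\oplus I_{Z_2}]\mid Z_1,Z_2\in\Hilb^2_p\}.
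\]
The vertex lines of the quadrics map to lines in $\Pi$, whose envelope is the
smooth conic
\[
\Delta=B_\gamma\cap\Sigma^1=\{[I_Z^{\oplus2}]\mid Z\in\Hilb^2_p\}.
\]
\end{enumerate}
\end{theorem}

Assertion (i) is due to O'Grady (\cite{OG}, Proposition 3.0.5). The next two
sections prove all five assertions.

\begin{remark}
The quadric $\xi_4^2=\xi_3\xi_5$ is said to have rank $2$ in \cite{N1}. Below,
the rank of a quadratic form is that of its symmetric matrix, so this quadric has
rank $3$. The local triviality in (v) is stated in \cite{N1} in the weaker,
topological sense.
\end{remark}

\section{Description of the fiber of $\varphi$ by quadratic forms}

Fix $\gamma\in\Sym^4(S)$ and consider the finite dimensional algebra
\[
R=\prod_{p\in\Supp\gamma}\OO_{S,p}/\mm_p^4 .
\]
We regard sheaves of length at most $4$ supported in $\Supp\gamma$ as
$R$-modules.

\begin{definition}
Let $V=\CC^2$. Borrowing a term from \cite{GJ}, we call $E$ \emph{quasi-trivial
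with cycle $\gamma$} if there is an exact sequence
\[
0\to E\to V\otimes\OO_S\to Q\to0
\]
in which $Q$ has finite length and cycle $\gamma$. We use the same letter for a
vector of $V$ and its image in $Q$. For a basis $e_1,e_2$ of $V$, define a
quadratic form on $R$ by
\[
\theta_E(f)=e_1\wedge e_2\wedge fe_1\wedge fe_2
\in\textstyle\bigwedge^4Q\cong\CC .
\]
\end{definition}

Since $V\otimes\OO_S=E^{**}$, the isomorphism class of $E$ determines $\theta_E$
up to a non-zero scalar. Clearly $\theta_E(f+c)=\theta_E(f)$ for $c\in\CC$.

For $Z\in\Hilb^2(S)$ supported in $\Supp\gamma$, we similarly have a linear form
$d_Z(f)=1\wedge f\in\bigwedge^2\OO_Z\cong\CC$. Up to a scalar, it is $f(p)-f(q)$
if $Z=p+q$, and the derivative of $f$ along $Z$ if $Z$ is non-reduced. In
particular $d_Z\neq0$, and the line $\CC d_Z$ determines $Z$. Let $\PP_\gamma$ be
the projective space of non-zero quadratic forms on $R$ modulo scalars.

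\begin{theorem}\label{embed}
There is an injective morphism $\Theta:B_\gamma\to\PP_\gamma$ such that
$\Theta([E])=[\theta_E]$ for stable $E$, and
\[
\Theta([I_Z\oplus I_W])=[d_Zd_W].
\]
If the image $X_\gamma=\Theta(B_\gamma)$ is irreducible and normal, then
$\Theta:B_\gamma\to X_\gamma$ is an isomorphism.
\end{theorem}

\begin{remark}
If $V\to Q$ is injective, $\theta_E(f)$ is the determinant of $f:V\to Q/V$.
Encoding a sheaf by the determinant of a $2\times2$ matrix of linear forms is a
classical idea. It gives the conic of jumping lines, which identifies the moduli
space of rank two sheaves on $\PP^2$ with $c_1=0$, $c_2=2$ with $\PP^5$
(see \cite{Ba} and \cite{T}, \S3). The determinants in \S3.1 and \S3.5 are also
familiar: the first expresses the equality of two cross-ratios, and the second is
the numerator of the Schwarzian derivative.
\end{remark}

The theorem rests on a normal form for stable sheaves. The equivalence of (i) and
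(ii) below is known (\cite{OG}, Lemma 1.1.5; \cite{N1}, Proposition 2.3), and we
include its short proof.

\begin{proposition}\label{stable}
For a quasi-trivial sheaf $E$ with cycle $\gamma$, these conditions are
equivalent:
\begin{enumerate}[\rm(i)]
\item $E$ is stable.
\item $\dim Re\geqslant3$ for every non-zero $e\in V$, where $Re\subset Q$ is the
submodule generated by $e$.
\item There are a surjection of algebras $\rho:R\to A=\CC[t]/(h)$ with
$\deg h=4$, and an isomorphism of $R$-modules $Q\cong A$ taking a basis of $V$
to $1,t$.
\end{enumerate}
\end{proposition}

\begin{proof}
A saturated rank one subsheaf of $E$ has the form $E\cap\mathcal L$ for an
invertible subsheaf $\mathcal L\subset V\otimes\OO_S$. Its degree is negative
unless $\mathcal L=e\otimes\OO_S$ for some $e\in V$. In that case its Hilbert
polynomial is $\chi(\OO_S(nH))-\dim Re$, while half that of $E$ is
$\chi(\OO_S(nH))-2$. Hence (i)$\Leftrightarrow$(ii).

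\step Assume (ii), and let $\mm\subset R$ be the maximal ideal of a point
$p\in\Supp\gamma$. We show that $\dim Q/\mm Q=1$. Otherwise $Q/\mm Q$ and $\mm Q$
both have dimension $2$. As $Re=\CC e+\mm e$, condition (ii) gives
\begin{equation}\label{me}
\mm e=\mm Q\qquad\text{for every non-zero }e\in V.
\end{equation}
Suppose that $\Supp\gamma$ contains a point $q\neq p$. A surjection $Q\to\OO_q$
kills some non-zero $e\in V$ but does not kill $\mm Q$, contrary to \eqref{me}.
So $R$ is local, and $\mm=(x,y)$ for local coordinates $x,y$ at $p$.

By \eqref{me}, the vectors $xe,ye$ span $N=\mm Q/\mm^2Q$ for every $e\neq0$. This
rules out $\dim N=2$, because the binary quadratic form
$e\mapsto xe\wedge ye\in\bigwedge^2N$ would have a non-trivial zero. Thus
$\dim N\leqslant1$, and $xe\in\mm^2Q$ for some $e\neq0$. Then
$x\mm Q=\mm xe\subset\mm^3Q$, and in the same way $y\mm Q\subset\mm^3Q$. By
Nakayama's lemma $\mm^2Q=0$. This gives $\dim Q\leqslant3$, a contradiction.

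\step Consequently any $e_1\in V$ outside finitely many lines generates $Q$. It
identifies $Q$ with a quotient algebra $A$ of $R$, and a basis $e_1,e_2$ of $V$
with $1,t$ for some $t\in A$. In this situation, (ii) says that multiplication by
$t-\lambda$ has rank at least $3$ for every $\lambda\in\CC$, that is, $t$ has one
Jordan block for each eigenvalue. This holds exactly when the minimal polynomial
of $t$ has degree $4$. We obtain both (ii)$\Rightarrow$(iii) and
(iii)$\Rightarrow$(ii).
\end{proof}

\subsection{Proof of Theorem \ref{embed}}
We define $\Theta$ on points by $[E]\mapsto[\theta_E]$ for polystable $E$. Such
an $E$ is quasi-trivial with cycle $\gamma$, by (a)--(c) of \S1.

\step\label{ranks}\emph{The form $\theta_E$ is non-zero.}
Let $E$ be stable, presented as in Proposition \ref{stable} (iii). Write
$\rho(f)=a_0+a_1t+a_2t^2+a_3t^3$, and $t^4\equiv\alpha t^2+\beta t^3$ modulo the
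span $\langle1,t\rangle$. Then
\begin{equation}\label{conic}
\theta_E(f)=
\begin{vmatrix}a_2&a_1+\alpha a_3\\ a_3&a_2+\beta a_3\end{vmatrix}
=a_2^2-a_3(a_1-\beta a_2+\alpha a_3).
\end{equation}
This form has rank $3$, and its radical is $\rho^{-1}(\CC)$.

Next let $E$ be quasi-trivial with $Re_1\cong\OO_Z$ and $Q/Re_1\cong\OO_W$, where
$Z,W\in\Hilb^2(S)$; an example is $E=I_Z\oplus I_W$. The determinant is then
block triangular, so
\begin{equation}\label{split}
[\theta_E]=[d_Zd_W].
\end{equation}

\step\emph{$\Theta$ is injective.}
The form \eqref{split} has rank at most $2$ and determines the unordered pair
$Z,W$. It remains to consider stable sheaves $E,E'$ with
$[\theta_E]=[\theta_{E'}]$. The ideal $\Ker\rho$ consists of the elements of the
radical that vanish at the points of $\Supp\gamma$. Hence $E$ and $E'$ are given
by two generators $t,t'$ of the same quotient algebra $A$ of $R$.

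Regard both forms as forms on $A$. Since $\theta_{E'}(t')=0$, we have
$\theta_E(t')=1\wedge t\wedge t'\wedge tt'=0$. So there are
$g,g'\in\langle1,t\rangle$ with $g\neq0$ and $gt'=g'$. Suppose that $g$ vanishes
at a point of $\Spec A$. Then $g'$ vanishes there too, so $g'=\lambda g$ for some
$\lambda\in\CC$, and $g(t'-\lambda)=0$. This is impossible, since by Proposition
\ref{stable} (ii) both factors act with rank at least $3$ on the four dimensional
space $A$. Therefore $g$ is a unit. Multiplication by $g$ is an automorphism of
the $R$-module $A$ taking $\langle1,t'\rangle$ onto $\langle1,t\rangle$, whence
$E\cong E'$.

\step\emph{$\Theta$ is a morphism.}
By its construction, $M$ is a good quotient $\pi:U\to M$ of an open subscheme of
a Quot scheme by a reductive group (\cite{HL}, \S4.3). Let $\mathcal E$ be the
universal sheaf, and give the closed invariant subset
\[
Y=\{s\in\pi^{-1}(B_\gamma)\mid h^2(\mathcal E_s)\geqslant2\}
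\]
its reduced structure. By Serre duality $h^2(E)=\dim\Hom(E,\OO_S)$, so every
polystable sheaf of $B_\gamma$ occurs in $Y$. Thus $\pi(Y)=B_\gamma$. As taking
invariants is exact, $Y\to B_\gamma$ is again a good quotient. It suffices,
therefore, to show that $\Theta\circ\pi$ is a morphism on $Y$.

For $s\in Y$, the sheaf $E=\mathcal E_s$ is quasi-trivial with cycle $\gamma$,
and $[\theta_E]=\Theta([E])$. This needs proof only when $E$ is an extension of
$I_W$ by $I_Z$. Since $\Hom(I_Z,\OO_S)$ and $\Hom(I_W,\OO_S)$ are one
dimensional and $s\in Y$, the inclusion $I_Z\to\OO_S$ extends to $E$. Together
with $E\to I_W\subset\OO_S$, it embeds $E$ in $\OO_S^{\oplus2}$. The snake lemma
gives $Re_1\cong\OO_Z$ and $Q/Re_1\cong\OO_W$, so \eqref{split} applies.

Let $\pr:S\times Y\to Y$ be the projection, and restrict $\mathcal E$ to
$S\times Y$. As $h^2(\mathcal E_s)=2$ on the reduced scheme $Y$, the sheaf
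$\mathcal V=\mathrm R^2\pr_*\mathcal E$ is locally free of rank $2$. Under
relative Serre duality \cite{K},
\[
\Hom(\mathcal E,\pr^*\mathcal V)\cong
\Hom(\mathrm R^2\pr_*\mathcal E,\mathcal V),
\]
the identity corresponds to a map $\mathcal E\to\pr^*\mathcal V$. On each fiber
this is the evaluation map $E\to\Hom(E,\OO_S)^*\otimes\OO_S=E^{**}$, which is
injective. So the cokernel $\mathcal Q$ is flat over $Y$, and $\pr_*\mathcal Q$
is a vector bundle of rank $4$ receiving a map from $\mathcal V$. The ring
$\prod_{p\in\Supp\gamma}\OO_{S,p}$ acts on this bundle. It acts through $R$,
because it does so on each fiber and $Y$ is reduced. In local frames of the two
bundles, the coefficients of $\theta_{\mathcal E_s}$ are thus regular functions
of $s$. They have no common zero by (\ref{ranks}), so they define a morphism
$Y\to\PP_\gamma$, as required.

\step Since $B_\gamma$ is projective, the bijection $B_\gamma\to X_\gamma$ is
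finite and is a homeomorphism. If $X_\gamma$ is irreducible, then $B_\gamma$ is
integral, and the map is birational because we are in characteristic zero. A
finite birational morphism onto a normal variety is an isomorphism. \qed

\section{Calculation of the quadratic forms}

We now find $X_\gamma$ for each type. It will be irreducible and normal in every
case, so Theorem \ref{embed} identifies it with $B_\gamma$.

By Proposition \ref{stable}, the stable sheaves of $B_\gamma$ are exactly the
kernels of the maps
\[
H^0(\PP^1,\OO(1))\otimes\OO_S\to\iota_*\OO_D(1),
\]
where $D\subset\PP^1$ is a divisor of degree $4$ and $\iota:D\to S$ is a closed
embedding with cycle $\gamma$. An automorphism of $\PP^1$ does not change the
sheaf, so we may place up to three points of $D$ at $t=0,\infty,1$. In the
standard trivializations of $\OO(1)$, the basis $e_1,e_2$ is $1,t$ at a finite
point, and $s,1$ at infinity, where $s=1/t$. Subtracting a constant, we always
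assume that $f$ vanishes at $\iota(0)$.

In the determinants below, the columns are $e_1,e_2,fe_1,fe_2$, and the rows are
their Taylor coefficients at the points of $D$, starting with $0$ and $\infty$.
At each multiple point of $\gamma$ we fix local coordinates $x,y$. We write
$f_u,f_{uv},\dots$ for the derivatives of $f$ at that point along vectors
$u,v,\dots\in\CC^2$; for instance, $f_u=u_1f_x+u_2f_y$.

\subsection{}
Let $\gamma=p_1+p_2+p_3+p_4$, with the points placed at $0,\infty,1,\lambda$,
where $\lambda\in\CC\setminus\{0,1\}$. If $f$ takes the values $0,a,b,c$ there,
then
\[
\theta_E(f)=
\begin{vmatrix}1&0&0&0\\0&1&0&a\\1&1&b&b\\1&\lambda&c&\lambda c\end{vmatrix}
=\lambda\,b(c-a)+c(a-b).
\]
The missing members $\lambda=0,1,\infty$ of this pencil are $c(a-b)$, $a(c-b)$
and $b(c-a)$. These are the three forms $d_Zd_W$. So $X_\gamma$ is a line, and
(i) follows.

\subsection{}
Let $\gamma=p_1+p_2+2q$, with $q,p_1,p_2$ placed at $0,\infty,1$. The embedding
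$\iota$ is given by an arbitrary tangent vector $u\neq0$ at $q$. With $a=f(p_1)$
and $b=f(p_2)$,
\[
\theta_E(f)=
\begin{vmatrix}1&0&0&0\\0&1&f_u&0\\0&1&0&a\\1&1&b&b\end{vmatrix}
=(a-b)f_u-ab.
\]
These forms fill the plane spanned by $(a-b)f_x$, $(a-b)f_y$ and $ab$, except for
the line $l=\{[(a-b)f_u]\}$ and the point $P=[ab]\notin l$. The line consists of
the forms $d_{p_1+p_2}d_Z$ with $Z\in\Hilb^2_q$, and the point is
$[d_{p_1+q}d_{p_2+q}]$. This proves (ii).

\subsection{}
Let $\gamma=2p_1+2p_2$, with $p_1,p_2$ placed at $0,\infty$. Now $\iota$ is given
by arbitrary non-zero tangent vectors $u$ at $p_1$ and $v$ at $p_2$. With
$a=f(p_2)$,
\[
\theta_E(f)=
\begin{vmatrix}1&0&0&0\\0&1&f_u&0\\0&1&0&a\\1&0&a&f_v\end{vmatrix}
=-(f_uf_v+a^2).
\]
The strictly semistable sheaves give the Segre quadric
$T=\{[f_uf_v]\}\subset\PP^3$ and the point $P=[a^2]=[d_{p_1+p_2}^2]$ outside this
$\PP^3$. The stable ones give all the other points of the cone over $T$ with
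vertex $P$. A quadric of rank at least $3$ is irreducible and normal, so (iii)
follows.

\subsection{}
Let $\gamma=p+3q$, with $q,p$ placed at $0,\infty$. On the triple point,
$\iota(t)=ut+vt^2$ with $u\neq0$ and $v$ arbitrary. There
$\iota^*f=a_1t+a_2t^2$, where $a_1=f_u$ and $a_2=f_v+\frac12f_{uu}$. With
$c=f(p)$,
\[
\theta_E(f)=
\begin{vmatrix}1&0&0&0\\0&1&a_1&0\\0&0&a_2&a_1\\0&1&0&c\end{vmatrix}
=cf_v+\bigl(f_u^2+\tfrac12cf_{uu}\bigr).
\]
In terms of the five linearly independent forms
\[
cf_x,\quad cf_y,\quad f_x^2+\tfrac12cf_{xx},\quad 2f_xf_y+cf_{xy},\quad
f_y^2+\tfrac12cf_{yy},
\]
this is the point $(v_1:v_2:u_1^2:u_1u_2:u_2^2)$. Such points fill the quadric
$\xi_4^2=\xi_3\xi_5$, except for its vertex line $\{[cf_v]\}$. That line consists
of the forms $d_{p+q}d_Z$ with $Z\in\Hilb^2_q$. This proves (iv).

\subsection{}
Finally let $\gamma=4p$, with $p$ placed at $0$. Then $\iota(t)=ut+vt^2+wt^3$
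with $u\neq0$ and $v,w$ arbitrary, and the coefficients of $\iota^*f$ are
\[
a_1=f_u,\qquad a_2=f_v+\tfrac12f_{uu},\qquad a_3=f_w+f_{uv}+\tfrac16f_{uuu}.
\]
As $t^4=0$, formula \eqref{conic} reads $\theta_E(f)=a_2^2-a_1a_3$, that is,
\[
\theta_E(f)=(f_v^2-f_uf_w)
+\bigl(\tfrac14f_{uu}^2-\tfrac16f_uf_{uuu}\bigr)
+(f_vf_{uu}-f_uf_{uv}).
\]
Put $\delta=u_1v_2-u_2v_1$, and expand the three summands as
\[
\begin{aligned}
f_v^2-f_uf_w&=\zeta_1f_x^2+2\zeta_2f_xf_y+\zeta_3f_y^2,\\
\tfrac14f_{uu}^2-\tfrac16f_uf_{uuu}&=\textstyle\sum_{i=0}^4u_1^{4-i}u_2^iF_i,\\
f_vf_{uu}-f_uf_{uv}&=\delta\,(u_1G_1+u_2G_2).
\end{aligned}
\]
The first two lines define the numbers $\zeta_i$ and the forms $F_i$. In the
third, $G_1=f_yf_{xx}-f_xf_{xy}$ and $G_2=f_yf_{xy}-f_xf_{yy}$. Each $F_i$ is
non-zero, because of the contribution of $f_{uu}^2$. The ten forms
\[
f_x^2,\ 2f_xf_y,\ f_y^2,\ F_0,\dots,F_4,\ G_1,\ G_2
\]
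have distinct bidegrees, counting the differentiations in $x$ and in $y$. So they
are linearly independent and span a $\PP^9$, in which
\begin{equation}\label{point}
[\theta_E]=(\zeta_1:\zeta_2:\zeta_3:u_1^4:u_1^3u_2:\dots:u_2^4:
u_1\delta:u_2\delta).
\end{equation}
For fixed $u$, the number $\delta$ is arbitrary. For fixed $u$ and $v$, the
expression $f_v^2-f_uf_w$ runs through all binary quadratic forms in $f_x,f_y$
that agree with $f_v^2$ at the zero $(f_x,f_y)=(-u_2,u_1)$ of $f_u$. Hence the
stable sheaves give exactly the points \eqref{point} with $u\neq0$ and
\[
L=\delta^2,\qquad\text{where }L=u_2^2\zeta_1-2u_1u_2\zeta_2+u_1^2\zeta_3 .
\]
The strictly semistable sheaves give the products $f_uf_v$. These fill the plane
$\Pi$ of binary quadratic forms in $f_x,f_y$, and $\Sigma^1$ gives the smooth
conic $\Delta=\{[f_u^2]\}$ of squares.

The scroll $\FF$ is the quotient of $(\CC^2\setminus0)\times(\CC^5\setminus0)$,
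with coordinates $(u_1,u_2;\zeta_1,\dots,\zeta_5)$, by two copies of $\CC^*$. The
first acts with weights $(1,1;0,0,0,-4,-1)$, and the second rescales $\zeta$. The
map
\begin{equation}\label{mu}
\mu=(\zeta_1:\zeta_2:\zeta_3:u_1^4\zeta_4:u_1^3u_2\zeta_4:\dots:u_2^4\zeta_4:
u_1\zeta_5:u_2\zeta_5)
\end{equation}
contracts the threefold $\{\zeta_4=\zeta_5=0\}$ onto $\Pi$, and maps its
complement isomorphically onto $\overline\FF\setminus\Pi$. Consider the divisor
\begin{equation}\label{divisor}
X'=\{L\zeta_4=\zeta_5^2\}\subset\FF;
\end{equation}
this is the equation obtained by computer in \cite{N1}, \S3.5. Where
$\zeta_4\neq0$ we may take $\zeta_4=1$, and $\mu$ yields exactly the points
\eqref{point}, with $\zeta_5=\delta$. The rest of $X'$ is the contracted
threefold. Therefore $X_\gamma=\mu(X')$.

\begin{claim}
$X'$ is irreducible, and $X_\gamma$ is irreducible and normal.
\end{claim}

\begin{proof}
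The polynomial $L$ is linear in $\zeta_1,\zeta_2,\zeta_3$, and its coefficients
have no common factor. So $L$ is irreducible and $L\zeta_4$ is square-free. It
follows that
\[
C=\CC[u_1,u_2,\zeta_1,\dots,\zeta_5]/(\zeta_5^2-L\zeta_4)
\]
is a normal domain (\cite{Ha}, Exercise II.6.4). Hence so is the subring $C_0$ of
elements of weight zero for the first $\CC^*$. A monomial has weight zero when
its degree in $u_1,u_2$ is $4i+j$, where $i,j$ are the exponents of
$\zeta_4,\zeta_5$. It is then a product of monomials listed in \eqref{mu}. Thus
$C_0$ is the homogeneous coordinate ring of $\mu(X')$.
\end{proof}

It follows that $B_\gamma\cong X_\gamma$ is an irreducible divisor of
$\overline\FF$ with strict transform $B'_\gamma=X'$. Over the chart $u_1=1$ of
$\PP^1$ we may use $L$ as a fiber coordinate in place of $\zeta_3$, and over
$u_2=1$ in place of $\zeta_1$. On either chart, \eqref{divisor} becomes a
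constant family of quadrics of rank $3$.

The vertex line over $[u]$ is $\{L=\zeta_4=\zeta_5=0\}$. Its image in $\Pi$ is
the line of binary forms divisible by $f_u$. This line meets $\Delta$ only at
$[f_u^2]$, so it is the tangent to $\Delta$ at that point. The envelope of these
lines is therefore $\Delta$. This proves (v), and with it Theorem \ref{main}.
\qed

\begin{thebibliography}{H-L}

\bibitem[Ba]{Ba} W. Barth, \emph{Moduli of vector bundles on the projective
plane}, Invent. Math. \textbf{42} (1977), 63--91.

\bibitem[G-J]{GJ} D. Guimar\~aes and M. Jardim, \emph{Moduli spaces of
quasi-trivial sheaves}, arXiv:2108.01506.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in
Mathematics 52, Springer, 1977.

\bibitem[H-L]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces
of sheaves}, Aspects of Mathematics E31, Vieweg, 1997.

\bibitem[K]{K} S. L. Kleiman, \emph{Relative duality for quasi-coherent sheaves},
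Compositio Math. \textbf{41} (1980), 39--60.

\bibitem[N1]{N1} Y. Nagai, \emph{Non-locally-free locus of O'Grady's ten
dimensional example}, arXiv:1007.1544.

\bibitem[N2]{N2} Y. Nagai, \emph{Birational geometry of O'Grady's six dimensional
example over the Donaldson--Uhlenbeck compactification}, arXiv:1007.1546.

\bibitem[OG]{OG} K. G. O'Grady, \emph{Desingularized moduli spaces of sheaves on
a K3}, J. Reine Angew. Math. \textbf{512} (1999), 49--117.

\bibitem[P]{P} A. Perego, \emph{The $2$-factoriality of the O'Grady moduli
spaces}, Math. Ann. \textbf{346} (2010), 367--391.

\bibitem[R]{R} A. Rapagnetta, \emph{On the Beauville form of the known
irreducible symplectic varieties}, Math. Ann. \textbf{340} (2008), 77--95.

\bibitem[T]{T} G. Trautmann, \emph{A Kirwan blow-up and trees of vector bundles},
arXiv:1611.02128.

\end{thebibliography}

\end{document}
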